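\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\kk}{\mathit{KK}}
\newcommand{\kkE}{\mathit{KK}_{\mathcal{E}}}
\newcommand{\kE}{\underline{K}_{\mathcal{E}}}
\newcommand{\ksix}{K_{\mathrm{six}}}
\newcommand{\Su}{\mathsf{S}}
\newcommand{\mc}{\mathfrak{mc}}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\ii}{\mathfrak{i}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\TT}{\mathcal{T}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
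\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The multi-coefficient theorem with one ideal]{A short proof of the
universal multi-coefficient theorem with one specified ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eilers, Restorff and Ruiz identified Kirchberg's ideal-related $\kk$-theory
with the homomorphisms of ideal-related $K$-theory with coefficients, for a
class of extensions containing the purely infinite Cuntz-Krieger algebras with
one specified ideal. We give a short proof of their theorem. It rests on one
mapping cone construction and the Smith normal form, and involves no
computation with the coefficient groups or the operations between them. It also
weakens the hypotheses on the second variable.
\end{abstract}

\maketitle

The automorphisms of a stable Kirchberg algebra are classified by the units of
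its Kasparov ring, a ring which the Universal Coefficient Theorem (UCT) of
Rosenberg and Schochet \cite{RS} describes only up to an extension. For algebras
in the bootstrap category $\NN$ with finitely generated $K$-theory, the Universal
Multi-Coefficient Theorem (UMCT) of Dadarlat and Loring \cite{DL} gives a full
description in terms of $K$-theory with coefficients.

When an ideal is specified, the relevant theory is Kirchberg's $\kkE$
\cite{Kir}. Bonkat \cite{Bon} proved a UCT for it, but Eilers, Restorff and Ruiz
\cite{ERR1} found that this UCT need not split and that the obvious analogue of
the UMCT is false. They introduced a larger invariant $\kE$ in \cite{ERR2}, and
proved in \cite[Theorem~4.3]{ERR3} that the natural map
\[
\Gamma_{A,B}\colon \kkE(A,B)\longrightarrow \Hom_\Lambda(\kE(A),\kE(B))
\]
is an isomorphism whenever $A$ and $B$ are extensions of separable, nuclear
$C^*$-algebras in $\NN$, both having finitely generated $K$-theory, zero
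exponential map, and a quotient with torsion free $K_1$-group. Bentmann and
Dadarlat \cite{BD} have argued that a satisfactory invariant for arbitrary
extensions would need a wild family of coefficients.

The proof in \cite{ERR3}, which is the only earlier one we know of, applies
$\Hom_\Lambda$ to a geometric projective resolution and checks exactness of the
resulting complex on elements, one prime power at a time. It relies on a system
of exact sequences and commuting diagrams from \cite{ERR2}, and on operations
that change the coefficients. The proof below takes only definitions from these
two papers.

The idea is as follows. The invariant $\kE$ consists of the maps out of certain
coefficient extensions, so $\Gamma_{A,B}$ is bijective for formal reasons when
$A$ is a finite direct sum of these. We show that every $A$ in the theorem
\emph{becomes} such a sum when the odd $K$-homology of its middle algebra is
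killed by a mapping cone, and that the coefficient extensions themselves have the
same property. If the ideal of $B$ has zero $K_1$-group, this process loses no
information about maps into $B$, and bijectivity follows in a few lines. A
general $B$ has one further direct summand, to which the same few lines apply.

Splitting off that summand is a step we borrow from \cite{ERR3}. Our mapping
cone is a version of Bongartz's universal extension from tilting theory
\cite{Bong}, and the orthogonality we exploit is familiar from torsion pairs in
triangulated categories \cite{IY}. Viewing a $K$-theoretic invariant as a
restricted Yoneda functor is standard; see \cite{MN2}, and \cite{DSS}, where the
Dadarlat-Loring theorem is reproved from this point of view.

Section~1 defines the invariant and states the general facts about $\kkE$ that
we use. Section~2 contains the mapping cone construction, and Section~3 the formal
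argument. They are combined in Section~4 to prove the main result,
Theorem~\ref{thm:main}. Sections~5 and~6 record which coefficients were needed and
what follows for automorphisms.

\section{The invariant $\kE$}

All $C^*$-algebras are separable. We write an extension as
$X\colon X_0\hookrightarrow X_1\twoheadrightarrow X_2$, and say that it is
\textbf{in $\NN$} if its three algebras are nuclear and belong to $\NN$. Its
cyclic six term exact sequence $\ksix(X)$ consists of the groups
\[
G_j(X)=K_0(X_j),\qquad G_{j+3}(X)=K_1(X_j)\qquad (j=0,1,2)
\]
and the maps $G_i(X)\to G_{i+1}(X)$, where the \textbf{position} $i$ is read
modulo $6$. The exponential map is $G_2(X)\to G_3(X)$. For a $C^*$-algebra $D$ we
put
\[
\ii(D)\colon D\hookrightarrow D\twoheadrightarrow 0,\qquad
\qq(D)\colon 0\hookrightarrow D\twoheadrightarrow D .
\]
We abbreviate $\kkE(X,Y)$ to $[X,Y]$ and write Kasparov products as compositions,
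from right to left. Suspension is denoted by $\Su$.

Extensions are the same as $C^*$-algebras over the two-point Sierpi\'nski space,
and $\kkE$ is Kasparov theory over that space. We use three standard facts.

\begin{enumerate}[(F1)]
\item The groups $[X,Y]$ are the morphism groups of a triangulated category, in
which $\Su^2\cong\mathrm{id}$. Every morphism occurs as the second arrow, and also
as the third arrow, of an exact triangle $\Su W\to X'\to X\to W$. Such a triangle
induces long exact sequences under $[Y,-]$, $[-,Y]$ and each $G_i$, and $\ksix$ is
an additive functor. The bootstrap class $\BB$ is a triangulated subcategory
containing all extensions in $\NN$, and for $X\in\BB$ the algebras $X_j$ satisfy
the UCT. See \cite[Sections~3 and~4]{MN1}.

\item Objects of $\BB$ with isomorphic six term sequences are $\kkE$-equivalent
(\cite{Bon}; see also \cite{MN2}). Every cyclic six term exact sequence of
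countable abelian groups is realized by an extension in $\NN$
\cite[Proposition~5.4]{Ror}.

\item We have $[\ii(D),Y]\cong\kk(D,Y_0)$; see \cite[Section~3]{MN1}. Moreover,
the forgetful map $[X,Y]\to\kk(X_1,Y_1)$ is bijective if $X_0=0$ or $Y_2=0$.
Indeed, the cycles and homotopies defining $[X,Y]$ are those defining
$\kk(X_1,Y_1)$ whose Hilbert module $H$ satisfies $X_0H\subseteq HY_0$, and in
these two cases the condition is vacuous.
\end{enumerate}

For an extension $X$ with quotient map $\pi$, let $\mc(X)$ be the mapping cone
sequence $\Su X_2\hookrightarrow \mathsf{C}_\pi\twoheadrightarrow X_1$. For
$n\geq2$, let $\mathbb{I}_n$ be the mapping cone of the unital map
$\C\to\mathsf{M}_n$.

\begin{definition}[\cite{ERR2,ERR3}]
The \textbf{coefficient extensions} are
\[
\ff_{1,i}=\mc^i(\ii(\C)),\qquad
\ff_{n,i}=\mc^i(\ii(\mathbb{I}_n)),\qquad
\ee_{n,i}=\mc^i(\Su\mathsf{M}_n\hookrightarrow\mathbb{I}_n\twoheadrightarrow\C)
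\]
for $n\geq2$ and $0\leq i\leq5$. Let $\TT$ be the set of these, and put
$\kE(A)=\bigoplus_{T\in\TT}[T,A]$. An element $\alpha$ of
$\Hom_\Lambda(\kE(A),\kE(B))$ is a family of group homomorphisms $[T,A]\to[T,B]$,
$T\in\TT$, such that
\[
\alpha(yz)=\alpha(y)z\qquad\text{for } y\in[T,A],\ z\in[U,T],\ T,U\in\TT .
\]
The homomorphism $\Gamma_{A,B}$ sends $x\in[A,B]$ to the family $y\mapsto xy$.
\end{definition}

The coefficient extensions are in $\NN$. Since $\mathsf{C}_\pi$ has the
$K$-theory of $X_0$, we have $G_{i+1}(\mc(X))\cong G_i(X)$. As
$K_0(\mathbb{I}_n)=0$ and $K_1(\mathbb{I}_n)=\Z_n$, their six term sequences are,
up to isomorphism and omitting zeros,
\begin{equation}\label{eq:list}
\begin{array}{lll}
\ff_{1,i}\colon & \Z\xrightarrow{1}\Z & \text{in positions } i,\ i+1,\\[2pt]
\ff_{n,i}\colon & \Z_n\xrightarrow{1}\Z_n & \text{in positions } i+3,\ i+4,\\[2pt]
\ee_{n,i}\colon & \Z\xrightarrow{n}\Z\twoheadrightarrow\Z_n
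 & \text{in positions } i+2,\ i+3,\ i+4.
\end{array}
\end{equation}
This list is all we need to know about them.

\section{Resolutions by coefficient extensions}

\begin{definition}
An extension $X\in\BB$ is \textbf{admissible} if its $K$-groups are finitely
generated, its exponential map is zero, and $G_5(X)=K_1(X_2)$ is torsion free. It
is \textbf{basic} if it is $\kkE$-equivalent to a finite direct sum of
coefficient extensions.
\end{definition}

By (F2), $X\in\BB$ is basic as soon as $\ksix(X)$ is a finite direct sum of
sequences from \eqref{eq:list}. Put $P=\ii(\Su\C)$. By (F3) we have
$[X,P]\cong\kk(X_1,\Su\C)$, the odd $K$-homology of $X_1$. For $X\in\BB$, the UCT
therefore gives an exact sequence
\begin{equation}\label{eq:uct}
0\to\Ext(G_1(X),\Z)\to[X,P]\to\Hom(G_4(X),\Z)\to0 .
\end{equation}

\begin{lemma}\label{lem:basic}
Let $X\in\BB$ have finitely generated $K$-theory. Then $X$ is basic in each of
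the following cases:
\begin{enumerate}[\upshape(a)]
\item $K_*(X_0)=0$ or $K_*(X_1)=0$;
\item $X$ is admissible and $[X,P]=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $G_i=G_i(X)$. In case (a), $\ksix(X)$ is the direct sum of two isomorphisms
between neighbouring groups. Decomposing these groups into cyclic summands
expresses it as a sum of sequences $\ksix(\ff_{n,i})$ with $n\geq1$.

In case (b), \eqref{eq:uct} shows that $G_1$ is free and $G_4$ is finite. As
$G_5$ is torsion free, the map $G_4\to G_5$ vanishes. So does $G_2\to G_3$, and
$\ksix(X)$ falls into the exact pieces
\[
0\to G_3\to G_4\to0,\qquad 0\to G_5\to G_0\to G_1\to G_2\to0 .
\]
The image $I$ of $G_0$ in $G_1$ is free, so $G_0\cong G_5\oplus I$. Thus
$\ksix(X)$ is the direct sum of two isomorphisms between neighbouring groups,
which decompose as in (a), and the sequence $0\to I\to G_1\to G_2\to0$. By the
Smith normal form, the inclusion $I\subseteq G_1$ is a direct sum of inclusions
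$n\Z\subseteq\Z$ with $n\geq0$. These contribute $\ff_{1,1}$ for $n=0$,
$\ff_{1,0}$ for $n=1$, and $\ee_{n,4}$ for $n\geq2$.
\end{proof}

\begin{proposition}\label{prop:resolution}
Let $X$ be an admissible extension or a coefficient extension. Then for some
$r\geq0$ there is an exact triangle
\[
\Su P^r\longrightarrow X'\longrightarrow X\longrightarrow P^r
\]
in which $X'$ is basic and $[X',P]=0$.
\end{proposition}

\begin{proof}
By \eqref{eq:uct} the group $[X,P]$ is finitely generated. Choose generators
$\xi_1,\dots,\xi_r$, with $r$ as small as possible, and complete
$(\xi_1,\dots,\xi_r)\colon X\to P^r$ to an exact triangle as displayed. Then
$X'\in\BB$ has finitely generated $K$-theory. In the exact sequence
\[
[P^r,P]\to[X,P]\to[X',P]\to[\Su P^r,P]
\]
the first map is onto by construction, and the last group is
$\kk(\C,\Su\C)^r=0$. Hence $[X',P]=0$. It remains to show that $X'$ is basic.

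Suppose that $X$ is admissible. The $K$-groups of $P$ vanish outside positions $3$
and $4$, so $G_i(X')\to G_i(X)$ is bijective for $i=2,5$ and surjective for
$i=1$. Consequently $G_5(X')$ is torsion free, and $G_1(X')\to G_2(X')$ is
surjective because $G_1(X)\to G_2(X)$ is. So $X'$ is admissible, and
Lemma~\ref{lem:basic}(b) applies.

Suppose now that $X$ is a coefficient extension which is not admissible. A
sequence in \eqref{eq:list} with $\Z_n$ in position $1$ has $G_3=0$ and
$G_5\in\{0,\Z\}$, and so belongs to an admissible extension. Hence $G_1(X)$ is
free, and $[X,P]\cong\Hom(G_4(X),\Z)$ by \eqref{eq:uct}. If $G_4(X)$ is finite,
then $r=0$ and $X'\cong X$ is basic. Otherwise $G_4(X)=\Z$ and $G_1(X)=0$, by
\eqref{eq:list}. Then $r=1$, and $\xi_1$ induces an isomorphism
$K_*(X_1)\to K_*(\Su\C)$. It follows that $K_*(X'_1)=0$, and
Lemma~\ref{lem:basic}(a) applies.
\end{proof}

\section{Lifting of homomorphisms}

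We first note that $\Lambda$-homomorphisms may be evaluated on maps out of any
basic extension.

\begin{lemma}\label{lem:extend}
Every $\alpha\in\Hom_\Lambda(\kE(A),\kE(B))$ extends to a family of group
homomorphisms $\alpha\colon[E,A]\to[E,B]$, for $E$ basic, such that
$\alpha(yz)=\alpha(y)z$ whenever $y\in[E,A]$, $z\in[F,E]$ and $E$, $F$ are basic.
\end{lemma}

\begin{proof}
For each basic $E$, fix finitely many $T_k\in\TT$, $s_k\in[T_k,E]$ and
$p_k\in[E,T_k]$ with $\sum_k s_kp_k=1_E$, and put
$\alpha(y)=\sum_k\alpha(ys_k)p_k$. For $E\in\TT$ this agrees with the given map.
If $T\in\TT$ and $w\in[T,E]$, then
$\alpha(y)w=\sum_k\alpha(ys_kp_kw)=\alpha(yw)$. For $z\in[F,E]$ and any
$w\in[T,F]$ we therefore get $\alpha(y)zw=\alpha(yzw)=\alpha(yz)w$. A morphism out
of the basic extension $F$ is determined by its compositions with such $w$, so
$\alpha(y)z=\alpha(yz)$.
\end{proof}

\begin{proposition}\label{prop:criterion}
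Let $A,B\in\BB$. Suppose that for each $X\in\TT\cup\{A\}$ we are given an exact
triangle
\[
\Su W_X\xrightarrow{\ v_X\ }X'\xrightarrow{\ u_X\ }X\longrightarrow W_X
\]
such that
\begin{enumerate}[\upshape(i)]
\item $X'$ and $\Su W_X$ are basic;
\item $[W_X,B]=0$;
\item $[X',W_A]=0$.
\end{enumerate}
Then $\Gamma_{A,B}$ is an isomorphism.
\end{proposition}

\begin{proof}
By (ii), composition with $u_X$ is an injective map $[X,B]\to[X',B]$.

Let $x\in[A,B]$ satisfy $\Gamma_{A,B}(x)=0$. Then $xu_A=0$ because $A'$ is basic,
and so $x=0$.

Let $\alpha\in\Hom_\Lambda(\kE(A),\kE(B))$, and extend it by
Lemma~\ref{lem:extend}. Since $\alpha(u_A)v_A=\alpha(u_Av_A)=0$, there is
$x\in[A,B]$ with $xu_A=\alpha(u_A)$. Take $T\in\TT$ and $y\in[T,A]$. By (iii),
there is $y'\in[T',A']$ with $yu_T=u_Ay'$. Then
\[
\alpha(y)u_T=\alpha(yu_T)=\alpha(u_Ay')=\alpha(u_A)y'=xu_Ay'=xyu_T .
\]
Cancelling $u_T$ gives $\alpha(y)=xy$. Thus $\alpha=\Gamma_{A,B}(x)$.
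\end{proof}

\section{The isomorphism theorem}

\begin{theorem}\label{thm:main}
Let $A$ and $B$ be extensions of separable, nuclear $C^*$-algebras in the
bootstrap category $\NN$. Assume that $A$ has finitely generated $K$-theory and
zero exponential map, and that $K_1(A_2)$ is torsion free. Assume that $B$
satisfies the same three conditions or, more generally, that
$K_1(B_0)\to K_1(B_1)$ is split injective. Then
\[
\Gamma_{A,B}\colon\kkE(A,B)\longrightarrow\Hom_\Lambda(\kE(A),\kE(B))
\]
is an isomorphism.
\end{theorem}

\begin{proof}
If $B$ is admissible, then $G_3(B)\to G_4(B)$ is injective, and its cokernel is
free, being a subgroup of $G_5(B)$. So the map is split injective, and it is
enough to work under this assumption.

Writing $G_4(B)=G_3(B)\oplus N$, we see that $\ksix(B)$ is the direct sum of the
identity of $G_3(B)$, in positions $3$ and $4$, and an exact sequence with $0$ in
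position $3$. Choose $D\in\NN$ with $K_0(D)=0$ and $K_1(D)\cong G_3(B)$. By (F2),
$B$ is $\kkE$-equivalent to $\widetilde B\oplus\ii(D)$ for some $\widetilde B$ in
$\NN$ with $K_1(\widetilde B_0)=0$. The map $\Gamma_{A,B}$ is natural in $B$, and
its domain and codomain are additive in $B$. We may therefore treat the two
summands separately. For each, we verify the hypotheses of
Proposition~\ref{prop:criterion}.

\emph{Case 1: $K_1(B_0)=0$.} For $X\in\TT\cup\{A\}$, take the triangle of
Proposition~\ref{prop:resolution}, so that $W_X$ is a finite sum of copies of
$P$. Condition (i) holds because $X'$ is basic and $\Su P\cong\ff_{1,0}$.
Condition (ii) holds because $[P,B]\cong K_1(B_0)=0$ by (F3). Condition (iii)
holds because $[X',P]=0$.

\emph{Case 2: $B=\ii(D)$.} For $X\in\TT\cup\{A\}$, put $X'=\qq(X_1)$. Let
$u_X\colon X'\to X$ be the morphism of extensions which is the identity on the
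middle algebra, and complete it to an exact triangle. Then $W_X\in\BB$ has
finitely generated $K$-theory and $K_*((W_X)_1)=0$. Lemma~\ref{lem:basic}(a) gives
(i). By the UCT, $(W_X)_1$ is $\kk$-equivalent to $0$, so (F3) gives
\[
[W_X,B]\cong\kk((W_X)_1,D)=0,\qquad [X',W_A]\cong\kk(X_1,(W_A)_1)=0 .
\]
These are (ii) and (iii).
\end{proof}

The case in which both extensions are admissible is \cite[Theorem~4.3]{ERR3}. In
the general case the $K$-groups of $B$ need not be finitely generated, and
$K_1(B_2)$ may have torsion.

\section{Fewer coefficients}

\begin{remark}
Let $\TT^{\mathrm{red}}\subseteq\TT$ consist of all the $\ff_{n,i}$ and the
$\ee_{n,4}$. Lemma~\ref{lem:basic} only produces sums of members of
$\TT^{\mathrm{red}}$, and in Proposition~\ref{prop:resolution} the extension $X'$
is either equivalent to $X$ or covered by that lemma. So the proof of
Theorem~\ref{thm:main} remains valid with $\TT^{\mathrm{red}}$ in place of $\TT$,
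homomorphisms being required to respect all $\kkE$-classes between members of
$\TT^{\mathrm{red}}$. These coefficients are the ones singled out in
\cite[Section~5]{ERR3}. It is stated there, in addition, that a certain explicit
list of operations suffices; we do not reprove that refinement.
\end{remark}

\section{Application to automorphisms}

Let $A$ be an essential extension of one Kirchberg algebra in $\NN$ by another,
with $A_1$ stable. Kirchberg's classification \cite[Folgerung~4.3]{Kir} says that
$\Aut(A_1)$ maps onto the group of units of the ring $[A,A]$, and that the kernel
is the group $\overline{\operatorname{Inn}}_h(A_1)$ of pointwise limits of
norm-continuous paths of automorphisms $\operatorname{Ad}(u_t)$, $t\in[0,\infty)$,
where $t\mapsto u_t$ is a norm-continuous path of unitary multipliers. Since
$\Gamma_{A,A}$ is a ring homomorphism, Theorem~\ref{thm:main} recovers the
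description of automorphisms in \cite[Section~6]{ERR3}, here stated for the full
invariant.

\begin{corollary}
If such an extension $A$ is admissible, then
\[
\Aut(A_1)/\overline{\operatorname{Inn}}_h(A_1)\cong\Aut_\Lambda(\kE(A)).
\]
In particular, this holds when $A_1$ is the stabilization of a purely infinite
Cuntz-Krieger algebra with exactly one non-trivial ideal.
\end{corollary}

\end{document}
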